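\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ra}{\rightarrow}
\newcommand{\seg}{\mathbin{\#}}
\DeclareMathOperator{\len}{\lambda}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\title{On the growth of socles of Frobenius powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\m)$ be a local ring of prime characteristic and dimension $d\geq 3$, and let $I$ be an $\m$-primary ideal. The socle of $R/I^{[q]}$ is known to have length $O(q^{d-2})$. We show that this length, divided by $q^{d-2}$, need not converge. Convergence fails in every characteristic and every such dimension, even for the maximal ideal of a rational normal scroll. From dimension four on, there can be infinitely many limit points. On the positive side, when $R$ is F-finite and its singular locus has dimension at most two, we extend the bound $O(q^{d-2})$ to the socles and Betti numbers of Frobenius powers of \emph{arbitrary} ideals, in a form that is uniform over all finite modules. For reduced F-finite rings of dimension three, it follows that the upper and lower limits differ by at most a factor depending only on the ring.
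\end{abstract}

\maketitle

\section{Introduction}
Let $(R,\m,k)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$, and let $I$ be an $\m$-primary ideal. Two basic invariants of the Artinian ring $R/I^{[q]}$ are its length and the length $s(R/I^{[q]})$ of its socle. The second is also the number of components in an irredundant irreducible decomposition of $I^{[q]}$.

Monsky \cite{Mon} proved that the first invariant has a leading coefficient, the Hilbert-Kunz multiplicity, although its lower order terms may oscillate with $q$. For the second, work of Yackel \cite{Ya} (see also \cite[Section 4]{Li}) gives
\[
s(R/I^{[q]}) = O(q^{\max\{0,\,d-2\}}).
\]
This raises the problem of an analogue of Monsky's theorem: does
\[
\lim_{q\ra\infty} \frac{s(R/I^{[q]})}{q^{\max\{0,\,d-2\}}}
\]
always exist?

The problem was taken up by Li \cite[Section 4]{Li}. He calculated the socle lengths for a class of hypersurfaces with minimal Hilbert-Kunz function, and recorded a two-dimensional example in which the computed socle lengths cycle. The degrees of these socles, and their relation to free resolutions, are studied in \cite{KV,KU,MRR}. In dimension two the socle lengths are bounded, so Li's example exhibits only a bounded oscillation. As far as we know, convergence has been neither proved nor refuted for $d\geq 3$, where such an oscillation would be invisible in the limit. We settle this as follows.

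\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}[label=(\alph*)]
\item For all $d\geq 3$ and $h\geq 2$, there is a rational normal scroll over $k$ whose homogeneous coordinate ring $R$ has dimension $d$, and for which the sequence $s(R/\m^{[q]})/q^{d-2}$ has exactly $h$ limit points.
\item For all $d\geq 4$, there exist a $d$-dimensional normal standard graded domain $R$ over $k$ with an isolated singularity, and a homogeneous $\m$-primary ideal $I$, for which $s(R/I^{[q]})/q^{d-2}$ has infinitely many limit points.
\end{enumerate}
\end{thm}

The rings in (a) are toric, strongly F-regular, and regular away from $\m$, so none of these conditions restores convergence. By (b), one cannot restore it by dividing the powers of $p$ into finitely many classes, either.

In Section~\ref{sec:bound}, we prove a substitute for convergence. Theorem~\ref{thm:uniform} says that if $R$ is F-finite and its singular locus has dimension at most two, then $F^e$ multiplies the sum of the first $d+1$ Betti numbers of any finite module by at most $Cq^{d-2}$, where $C$ depends only on $R$. For these rings, Yackel's bound therefore holds for ideals that are not $\m$-primary. In dimension three, we deduce in Theorem~\ref{thm:three} that the upper limit of $s(R/I^{[q]})/q$ is at most a constant times the lower limit. In particular, one of them vanishes only if the other does.

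In Section~\ref{sec:segre}, we compute socles in Segre products. This gives an exact formula for scrolls, from which Theorem~\ref{thm:main}(a) follows.

Section~\ref{sec:abelian} contains the proof of Theorem~\ref{thm:main}(b). There the socle lengths depend on the base $p$ digits of a quadratic irrational number.

We use the following conventions. All rings are Noetherian of characteristic $p$, and $q=p^e$. We write $F^e_*R$ for $R$ viewed as a module via the $e$th Frobenius map, and $F^e(-)$ for base change along that map, so that $F^e(R/I)=R/I^{[q]}$. Length is denoted by $\len$. For a finite module $N$ over $(R,\m,k)$, we set
\[
s(N):=\len(0:_N\m) \qquad\text{and}\qquad \beta_i(N):=\len(\Tor_i^R(k,N)).
\]
For a standard graded algebra, $\m$ is the homogeneous maximal ideal; localizing at $\m$ does not change these numbers.

\section{A uniform bound}\label{sec:bound}
In this section, $(R,\m,k)$ is local of dimension $d\geq 2$.

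\begin{defn}
For a finite $R$-module $N$, let $b(N):=\sum_{i=0}^d\beta_i(N)$. Once a system of parameters $\bx=x_1,\dotsc,x_d$ has been fixed, we write $K(\bx)$ for its Koszul complex, and set
\[
\kappa(N):=\sum_{i=0}^d \len(H_i(\bx;N)).
\]
\end{defn}

Note that $s(N)\leq\len(H_d(\bx;N))\leq\kappa(N)$. The two measures $b$ and $\kappa$ are interchangeable:

\begin{lemma}\label{lem:compare}
Fix a system of parameters $\bx$.
\begin{enumerate}
\item If $X$ is a complex of finite free modules with $X_i=0$ for $i<0$, then $\len(H_n(K(\bx)\otimes X))\leq\kappa(R)\sum_{i\leq n}\rank X_i$.
\item For every finite module $N$, we have $\beta_n(N)\leq\kappa(N)\sum_{i\leq n}\beta_i(k)$.
\end{enumerate}
In particular, each of $b(N)$ and $\kappa(N)$ is at most a constant times the other, with constants independent of $N$.
\end{lemma}

\begin{proof}
For (1), filter $X$ by its terms. For (2), the complex $K(\bx)\otimes k$ has zero differential, so $\Tor_n^R(k,N)$ is a direct summand of $H_n(k\otimes^{\mathbf L}K(\bx)\otimes N)$. The length of the latter is at most
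\[
\sum_j\len(\Tor^R_{n-j}(k,H_j(\bx;N)))\leq\sum_j\beta_{n-j}(k)\len(H_j(\bx;N)).
\]
The last assertion follows from (2), together with (1) for a minimal free resolution of $N$.
\end{proof}

We also need a uniform annihilator for the homology created by Frobenius. Statements of this kind are standard, but we include the argument.

\begin{lemma}\label{lem:ann}
Suppose that $R$ is F-finite and $R_c$ is regular. Then some power $x$ of $c$ has the following property: for every free resolution $G$ of a module, every $e$, and every $j\geq 1$, we have $x^qH_j(F^e(G))=0$.
\end{lemma}

\begin{proof}
By Kunz's theorem \cite{Ku1}, $(F_*R)_c$ is a finite projective $R_c$-module. After replacing $c$ by a power, we obtain $R$-linear maps $\psi:F_*R\ra R^n$ and $\pi:R^n\ra F_*R$ such that $\pi\psi$ is the action of $c$.

For $u\in R$, let $[u]$ denote the endomorphism of $F^e_*R$ given by multiplication by $u$ in the underlying ring. Viewing $\psi$ and $\pi$ as maps between $F^e_*R$ and $(F^{e-1}_*R)^n$, we have
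\[
\pi\circ[u]\circ\psi=[u^pc^p].
\]
By induction on $e$, the endomorphism $[c^{p+p^2+\dotsb+p^e}]$ of $F^e_*R$ factors through a free module. Since $p+\dotsb+p^e\leq 2q$, so does $[c^{2q}]$. Hence $[c^{2q}]$ induces zero on $\Tor_j^R(-,F^e_*R)$ for $j\geq1$, and we may take $x=c^2$.
\end{proof}

\begin{thm}\label{thm:uniform}
Let $R$ be an F-finite local ring of dimension $d\geq2$ whose singular locus has dimension at most two. Then there is a constant $C$ such that
\[
b(F^e(N))\leq C\,q^{d-2}\,b(N)
\]
for all finite $R$-modules $N$ and all $e\geq0$.
\end{thm}

\begin{proof}
Since $R$ is excellent \cite{Ku2}, its singular locus is defined by an ideal $\ia$. No prime of dimension greater than two contains $\ia$. By prime avoidance, there is a system of parameters $\bx$ with $x_3,\dotsc,x_d\in\ia$. After taking powers, we may assume that each of $x_3,\dotsc,x_d$ has the property in Lemma~\ref{lem:ann}. By Lemma~\ref{lem:compare}, it is enough to prove the inequality with $\kappa$ in place of $b$. The constants $C_1,C_2$ below depend only on $R$ and $\bx$.

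Let $G$ be a minimal free resolution of $N$. Put $X:=F^e(G)\otimes_R\hat R$ and $H_j:=H_j(X)$, so that $\kappa(F^e(N))=\kappa(H_0)$. The two parts of Lemma~\ref{lem:compare} give
\begin{equation}\label{eq:ranks}
\len(H_n(K(\bx)\otimes X))\leq C_1\kappa(N)\qquad\text{for } n\leq 2d.
\end{equation}
Let $t:=2dq$, and let $K'$ be the Koszul complex on $x_3^t,\dotsc,x_d^t$.

We first claim that for $1\leq j\leq d-1$, the module $H_j$ is a direct summand of $H_{j+d-2}(K'\otimes X)$. Let $Y$ be the truncation of $X$ which retains exactly the homology in degrees $1,\dotsc,2d$. In an exact triangle in the derived category of $\hat R$, if $u$ and $v$ act as zero on the two outer terms respectively, then $uv$ acts as zero on the middle term. For $i\geq3$, the element $x_i^q$ kills each homology module of $Y$. So by induction on truncations, $x_i^t$ acts as zero on $Y$. The cone of a zero map splits, and therefore
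\[
K'\otimes Y\simeq\bigoplus_{i=0}^{d-2}Y[i]^{\oplus\binom{d-2}{i}}.
\]
Now $K'\otimes H_0$ has no homology above degree $d-2$, and $K'\otimes\tau_{>2d}X$ has none below degree $2d+1$. It follows that $H_n(K'\otimes X)\cong H_n(K'\otimes Y)$ for $d-1\leq n\leq 2d$. Taking $n=j+d-2$ proves the claim.

Next, we bound $\kappa(H_n(K'\otimes X))$ for $n<2d$. The ring $\hat R$ is module-finite over $A:=k[\![x_1,\dotsc,x_d]\!]$. Let $P$ be a minimal free resolution of the complex $X$ over $A$. The rank of $P_n$ is the length on the left side of \eqref{eq:ranks}. Over $A$, the complex $K'\otimes X$ is quasi-isomorphic to
\[
W:=P/(x_3^t,\dotsc,x_d^t)P.
\]
This is a complex of finite free modules over $B:=k[\![x_1,x_2]\!]$, with $\rank_BW_n=t^{d-2}\rank_AP_n$. Since $B$ is regular of dimension two, the modules of cycles $Z_n\subseteq W_n$ are $B$-free. Thus
\[
0\ra Z_{n+1}\ra W_{n+1}\ra Z_n\ra H_n(W)\ra0
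\]
is a free resolution over $B$. Consequently, the Koszul homology of $H_n(W)$ on $x_1,x_2$ has total length at most $\rank_BW_n+2\rank_BW_{n+1}$. Each further element of $\bx$ at most doubles the total length. Together with \eqref{eq:ranks} and the claim, this gives
\begin{equation}\label{eq:higher}
\kappa(H_j)\leq C_2\,q^{d-2}\kappa(N)\qquad\text{for }1\leq j\leq d-1.
\end{equation}

Finally, the spectral sequence $H_i(\bx;H_j)\Rightarrow H_{i+j}(K(\bx)\otimes X)$ shows that
\[
\len(H_i(\bx;H_0))\leq\len(H_i(K(\bx)\otimes X))+\sum_{j=1}^{i-1}\len(H_{i-j-1}(\bx;H_j)).
\]
Summing over $0\leq i\leq d$ and using \eqref{eq:ranks} and \eqref{eq:higher}, we obtain the required bound on $\kappa(H_0)$.
\end{proof}

The hypothesis on the singular locus holds for isolated singularities, for reduced rings of dimension three, and for normal rings of dimension four.

\begin{cor}\label{cor:limits}
Let $R$ and $C$ be as in Theorem~\ref{thm:uniform}, and let $M$ be any finite $R$-module. Then $s(F^e(M))$ and each $\beta_i(F^e(M))$ are $O(q^{d-2})$. Moreover,
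\[
\limsup_{q\ra\infty}\frac{b(F^e(M))}{q^{d-2}}\leq C\cdot\liminf_{q\ra\infty}\frac{b(F^e(M))}{q^{d-2}}.
\]
\end{cor}

\begin{proof}
The first statement follows from the theorem and Lemma~\ref{lem:compare}. For the second, apply the theorem to $N=F^e(M)$. It shows that every later term of the sequence $b(F^e(M))/q^{d-2}$ is at most $C$ times the $e$th term.
\end{proof}

In dimension three, the last inequality can be restated in terms of socles.

\begin{thm}\label{thm:three}
Let $(R,\m)$ be a reduced F-finite local ring of dimension three. There is a constant $C'$ such that for every $\m$-primary ideal $I$,
\[
\limsup_{q\ra\infty}\frac{s(R/I^{[q]})}{q}\leq C'\cdot\liminf_{q\ra\infty}\frac{s(R/I^{[q]})}{q}.
\]
\end{thm}

\begin{proof}
Fix a system of parameters $\bx$. Let $N:=R/I^{[q]}$ and $h_i:=\len(H_i(\bx;N))$. Since $N$ has finite length, $h_0-h_1+h_2-h_3=0$, whence $\kappa(N)=2(h_1+h_3)$. By Lemma~\ref{lem:compare}(1), $h_1$ is bounded independently of $q$.

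The module $H_3(\bx;N)=(0:_N\bx)$ has the same socle as $N$, so it embeds in a direct sum of $s(N)$ copies of the injective hull of $k$ over $R/(\bx)$. Hence
\[
2s(N)\leq\kappa(N)\leq2\len(R/(\bx))\,s(N)+O(1).
\]
Now divide by $q$, and apply Lemma~\ref{lem:compare} and Corollary~\ref{cor:limits}.
\end{proof}

\section{Socles in Segre products}\label{sec:segre}
From here on, $k$ is algebraically closed. Let $S$ and $T$ be standard graded domains over $k$ of positive dimension. Their Segre product is $S\seg T:=\bigoplus_m S_m\otimes_kT_m$, and has dimension $\dim S+\dim T-1$. For homogeneous ideals $P\subseteq S$ and $Q\subseteq T$, we write $P\seg Q:=\bigoplus_mP_m\otimes_kQ_m$.

If $P$ and $Q$ are generated in one and the same degree $\delta$, then $P\seg Q$ is generated by the elements $a\otimes a'$ with $a\in P_\delta$ and $a'\in Q_\delta$. It follows that
\begin{equation}\label{eq:frob}
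(P\seg Q)^{[q]}=P^{[q]}\seg Q^{[q]}.
\end{equation}
This identity is familiar from computations of Hilbert-Kunz multiplicities (\emph{e.g.}, \cite{EtYo}). We combine it with a formula for socles.

\begin{lemma}\label{lem:segre}
Let $\sigma_m$ and $\tau_m$ be the dimensions of the degree $m$ parts of the socles of $S/P$ and $T/Q$, respectively. Then the degree $m$ part of the socle of $(S\seg T)/(P\seg Q)$ has dimension
\[
\sigma_m\dim_kQ_m+\tau_m\dim_kP_m+\sigma_m\tau_m.
\]
\end{lemma}

\begin{proof}
Suppose that $w\in S_m\otimes T_m$ multiplies $S_1\otimes T_1$ into $P\seg Q$. Choose $0\neq u\in T_1$. For each $x\in S_1$, the image of $w(x\otimes1)$ in $(S/P)\otimes T$ is killed by $1\otimes u$, and so is zero. Hence $w\in(P:S_1)_m\otimes T_m$. By symmetry, $w$ also lies in $S_m\otimes(Q:T_1)_m$, and thus in $(P:S_1)_m\otimes(Q:T_1)_m$.

Conversely, every element of the last space multiplies $S_1\otimes T_1$ into $P\seg Q$. The formula follows on subtracting $\dim_k(P_m\otimes Q_m)$ from its dimension.
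\end{proof}

Thus an oscillation of bounded size in $\sigma_m$ is multiplied by $\dim_kQ_m$, which can be large.

\begin{thm}\label{thm:scroll}
Let $n,r\geq2$. Let $S$ be the $n$th Veronese subring of $k[x,y]$, let $T:=k[u_1,\dotsc,u_r]$, and let $R:=S\seg T$. For each $q$, let $\rho$ be the integer with $1\leq\rho\leq n$ and $\rho\equiv q-1\pmod n$. Then for $q\gg0$,
\[
s(R/\m^{[q]})=nr\rho\binom{\frac{q-1-\rho}{n}+r-1}{r-1}+nr(q-1)+1.
\]
\end{thm}

\begin{proof}
By \eqref{eq:frob}, $\m^{[q]}=P\seg Q$, where $P:=(S_+)^{[q]}$ and $Q:=(u_1^q,\dotsc,u_r^q)$.

A monomial $x^ay^{a'}\in S$ lies outside $P$ exactly when $\lfloor a/q\rfloor+\lfloor a'/q\rfloor<n$. Equivalently, it divides, in $k[x,y]$, one of the monomials
\[
w_i:=x^{iq-1}y^{(n+1-i)q-1}\qquad(1\leq i\leq n).
\]
These all have degree $D:=(n+1)q-2$. So a monomial of $S$ outside $P$ lies in the socle of $S/P$ if and only if its degree in $k[x,y]$ exceeds $D-n$. That degree is a multiple of $n$, so it must be $D-\rho+1$.

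For $q\geq n$, each $w_i$ has $\rho$ divisors of this degree. None of them is shared, since two distinct $w_i$ have a greatest common divisor of degree at most $D-q$. Hence the socle of $S/P$ has dimension $n\rho$, and in the standard grading of $S$ it lies in degree
\[
m_q:=q+\frac{q-1-\rho}{n}.
\]

Let $q\gg0$. Then $q\leq m_q<2q$, so that $\dim_kQ_{m_q}=r\dim_kT_{m_q-q}$. The socle of $T/Q$ is one-dimensional, and lies in degree $r(q-1)>m_q$. In that degree $P$ agrees with $S$, and has dimension $nr(q-1)+1$. Lemma~\ref{lem:segre} now gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $r=d-1$ and $n=p^h-1$. Then $R$ is the coordinate ring of the scroll $\mathbb P^1\times\mathbb P^{d-2}$, embedded by $\cO(n,1)$. If $e\equiv j\pmod h$ with $1\leq j\leq h$, then $\rho=p^j-1$. Along this class of exponents, Theorem~\ref{thm:scroll} gives
\[
\lim\frac{s(R/\m^{[q]})}{q^{d-2}}=
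\begin{cases}
2(p^j-1)+2n, & d=3,\\[4pt]
\dfrac{(d-1)(p^j-1)}{(d-2)!\,n^{d-3}}, & d\geq4.
\end{cases}
\]
These $h$ numbers are distinct.
\end{proof}

\begin{example}
Let $p=2$, $n=3$, and $r=2$. For $e\gg0$, the socle of $R/\m^{[q]}$ has length $12q-11$ when $e$ is even, and $8q-3$ when $e$ is odd.
\end{example}

\begin{rmk*}
The constant in Theorem~\ref{thm:three} must depend on the ring. With $S$ as above, consider the three-dimensional ring $R:=S\seg S$. Since $\dim_kP_{m_q}=(n+1)q+O(1)$, Lemma~\ref{lem:segre} gives $s(R/\m^{[q]})=2n(n+1)\rho q+O(1)$. For $n=p^h-1$, the ratio of the upper limit to the lower limit is $(p^h-1)/(p-1)$.
\end{rmk*}

\section{An example with infinitely many limit points}\label{sec:abelian}
We now replace the projective line by an abelian surface whose nef cone has irrational boundary rays. This source of irrationality goes back to Cutkosky \cite{Cu}, and Brenner \cite{Br} brought irrational nef boundaries into Hilbert-Kunz theory. Pairs of forms with a common divisor on a product of elliptic curves are used in \cite{AbS} to obtain irrational Hilbert-Kunz multiplicities. We use such a pair as well, but what matters here is the fractional part of $q$ times the boundary slope.

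The only arithmetic input is the following special case of a theorem of Pisot \cite{Pi}.

\begin{lemma}\label{lem:pisot}
If $\xi$ is irrational and $g\geq2$ is an integer, then the sequence $(g^j\xi)_{j\geq0}$ has infinitely many limit points in $\mathbb R/\mathbb Z$.
\end{lemma}

\begin{proof}
The set of limit points is stable under multiplication by $g$. If it is finite, its elements are therefore rational, say with common denominator $v$. Then the distance $\delta_j$ from $vg^j\xi$ to the nearest integer tends to $0$. But $\delta_j>0$ for all $j$, and $\delta_{j+1}=g\delta_j$ whenever $\delta_j<1/(2g)$. This is a contradiction.
\end{proof}

\begin{construction}\label{cons}
Let $E$ be an elliptic curve over $k$, and let $X:=E\times E$. Let $E_1:=\{0\}\times E$ and $E_2:=E\times\{0\}$, let $\Delta$ be the diagonal, and set
\[
A:=3(E_1+E_2),\qquad B:=3(E_1+\Delta),\qquad\alpha:=\frac{3+\sqrt5}{2}.
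\]
The section ring of $A$ is the Segre product of two copies of the coordinate ring of a plane cubic. In particular, it is standard graded and $A$ is very ample. So is $B$, being the image of $A$ under the automorphism $(z,z')\mapsto(z,z+z')$. We have $A^2=B^2=18$ and $A\cdot B=27$, so that by Riemann-Roch,
\[
\chi(iA-qB)=9(i-\alpha q)(i-\alpha^{-1}q).
\]
This is nonzero for every integer $i$.

On an abelian variety, a line bundle with nonzero Euler characteristic has exactly one nonzero cohomology group, which is $H^0$ if the bundle is ample \cite[\S16]{Mum}. On an abelian surface, effective divisors are nef, and a divisor of positive square is ample up to sign. With Serre duality, these facts show that
\begin{equation}\label{eq:index}
\text{the cohomology of $iA-qB$ lies in degree }
\begin{cases}
0, & i>\alpha q,\\
1, & \alpha^{-1}q<i<\alpha q,\\
2, & i<\alpha^{-1}q.
\end{cases}
\end{equation}

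Fix an integer $n\geq3$ prime to $p$, and an integer $c$ with $0\leq c<n$, to be specified later. Put $H:=nA$ and $G:=B+cA$, and let
\[
S:=\bigoplus_{m\geq0}H^0(X,mH).
\]
This is a normal standard graded domain of dimension three. Since $2n-c>\alpha$, there is a nonzero section $f\in H^0(X,2H-G)$. Choose $g_1,g_2\in H^0(X,G)$ with only finitely many common zeros, and let
\[
J:=(fg_1,fg_2)\subseteq S.
\]
This ideal is generated in degree two. Finally, set
\[
\theta:=2+\frac{\alpha+c}{n},\qquad m_q:=\lfloor\theta q\rfloor,\qquad\epsilon_q:=\theta q-m_q.
\]
Note that $2<\theta<4$.
\end{construction}

\begin{prop}\label{prop:socle}
If $q\gg0$ and $\epsilon_q>1/n$, then the socle of $S/J^{[q]}$ is concentrated in degree $m_q$, and
\[
s(S/J^{[q]})=9n\epsilon_q\bigl(\sqrt5\,q-n\epsilon_q\bigr).
\]
\end{prop}

\begin{proof}
Let $\cJ_q$ be the ideal sheaf defined by $J^{[q]}$. The Koszul relation between $g_1^q$ and $g_2^q$ gives an exact sequence
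\begin{equation}\label{eq:koszul}
0\ra\cO_X(-2qH-qG)\ra\cO_X(-2qH)^{\oplus2}\ra\cJ_q\ra0.
\end{equation}
Put $N_m:=(m-2q)H-qG$. We have $H^1(X,jH)=0$ for $j\neq0$, and $H^1(X,-qG)=0$. Hence for every $m$, the first map in \eqref{eq:koszul}, twisted by $mH$, induces zero on $H^1$. Since $\bigoplus_mH^0(X,\cJ_q(mH))$ is the saturation of $J^{[q]}$, we obtain an isomorphism of graded $S$-modules
\[
H^0_{S_+}(S/J^{[q]})\cong\bigoplus_mH^1(X,N_m).
\]
The socle of $S/J^{[q]}$ is the socle of this module.

Write $N_m=i_mA-qB$, where $i_m=n(m-2q)-cq=\alpha q-n(\theta q-m)$. By \eqref{eq:index}, $H^1(X,N_m)=0$ for $m>m_q$. So all of $H^1(X,N_{m_q})$ lies in the socle. As $i_{m_q}=\alpha q-n\epsilon_q$ and $\alpha-\alpha^{-1}=\sqrt5$, its dimension is $-\chi(N_{m_q})=9n\epsilon_q(\sqrt5\,q-n\epsilon_q)$ for $q\gg0$.

It remains to exclude socle elements of lower degree. Choose three sections of $A$ with no common zero. Their Koszul complex is exact, so the cokernel of $\cO_X\ra\cO_X(A)^{\oplus3}$ embeds in $\cO_X(2A)^{\oplus3}$. Consequently, for any divisor $N$ with $H^0(X,N+2A)=0$, the map
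\[
H^1(X,N)\ra H^1(X,N+A)^{\oplus3}
\]
is injective. Now let $m<m_q$. Since $n\epsilon_q>1$, we have $i_m+n+1<\alpha q$. By \eqref{eq:index}, the injectivity just noted applies to $N=N_m+jA$ for each $0\leq j\leq n-1$. So every nonzero element of $H^1(X,N_m)$ remains nonzero after multiplication by some product of $n$ sections of $A$. Such a product belongs to $S_1$, so the element is not in the socle.
\end{proof}

\begin{lemma}\label{lem:choice}
For some $c$ with $0\leq c<n$, the sequence $\epsilon_q$ has infinitely many limit points in the open interval $(1/n,1)$.
\end{lemma}

\begin{proof}
Let $g>1$ be a power of $p$ with $g\equiv1\pmod n$, and let $q$ range over the powers of $g$. Then $\epsilon_q\equiv q\alpha/n+c/n\pmod{\mathbb Z}$. By Lemma~\ref{lem:pisot}, the numbers $q\alpha/n$ have infinitely many limit points in $\mathbb R/\mathbb Z$. Since $n\geq3$, the $n$ translates of the arc $(1/n,1)$ by the numbers $-c/n$ cover $\mathbb R/\mathbb Z$. One of them contains infinitely many of these points.
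\end{proof}

Fix such a $c$. Then $s(S/J^{[q]})/q$ already has infinitely many limit points. However, $J$ is not primary to the maximal ideal, and adding generators of high degree creates socle elements that we do not control. We therefore construct two primary ideals whose Frobenius powers agree in high degrees, so that these elements cancel in the difference.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $r:=d-2\geq2$, $T:=k[u_1,\dotsc,u_r]$, and $R:=S\seg T$. Then $R$ is a standard graded section ring of $X\times\mathbb P^{r-1}$. So it is a normal domain of dimension $d$ with an isolated singularity. Set
\[
Q_1:=(u_1,\dotsc,u_r)^2,\qquad Q_2:=(u_1^2,\dotsc,u_r^2),
\]
and consider the $\m$-primary ideals
\[
I_\nu:=(J\seg Q_\nu)+\m^{2r+1}\qquad(\nu=1,2).
\]
We will show that at least one of them has the required property.

By \eqref{eq:frob}, $I_\nu^{[q]}=(J^{[q]}\seg Q_\nu^{[q]})+(\m^{2r+1})^{[q]}$. Both $Q_1^{[q]}$ and $Q_2^{[q]}$ contain $T_m$ for $m\geq2rq$. Hence $I_1^{[q]}$ and $I_2^{[q]}$ agree in these degrees, and so do the socles of their quotients. On the other hand, $(\m^{2r+1})^{[q]}$ is zero in degrees at most $2rq$. So in degrees $m<2rq$, the socles are given by Lemma~\ref{lem:segre}.

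The socle of $T/Q_1^{[q]}$ has as a basis the $r$ monomials $u_i^q(u_1\dotsm u_r)^{q-1}$, of degree $(r+1)q-r$. The socle of $T/Q_2^{[q]}$ is spanned by one monomial, of degree $2rq-r$. Both of these degrees, and also $m_q$, are less than $2rq$. For $q\gg0$ with $\epsilon_q>1/n$, Lemma~\ref{lem:segre} and Proposition~\ref{prop:socle} therefore give
\begin{equation}\label{eq:diff}
\begin{aligned}
s(R/I_1^{[q]})-s(R/I_2^{[q]})={}&s(S/J^{[q]})\cdot\dim_k(Q_1^{[q]}/Q_2^{[q]})_{m_q}\\
&+r\dim_k(J^{[q]})_{(r+1)q-r}-\dim_k(J^{[q]})_{2rq-r}+O(q).
\end{aligned}
\end{equation}

We treat the two lines on the right separately. By \eqref{eq:koszul},
\[
\dim_k(J^{[q]})_m=2h^0(X,(m-2q)H)-h^0(X,N_m).
\]
By Riemann-Roch and \eqref{eq:index}, this number divided by $q^2$ converges whenever $m/q$ converges. Since $r\geq2$, the second line of \eqref{eq:diff}, divided by $q^r$, tends to a constant $\gamma$.

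For the first line, a monomial lies in $Q_1^{[q]}$ but not in $Q_2^{[q]}$ exactly when all its exponents are less than $2q$ and at least two of them are at least $q$. Writing $\bar T:=T/(u_1^q,\dotsc,u_r^q)$, we get
\[
\dim_k(Q_1^{[q]}/Q_2^{[q]})_{m_q}=\sum_{j=2}^r\binom rj\dim_k\bar T_{m_q-jq}.
\]
As $q\ra\infty$, the ratio $\dim_k\bar T_{m_q-jq}/q^{r-1}$ tends to the lattice-normalized volume of the slice $a_1+\dotsb+a_r=\theta-j$ of the cube $[0,1]^r$. For $j=2$ this volume is positive, because $0<\theta-2<2\leq r$. So the sum, divided by $q^{r-1}$, tends to a constant $v>0$.

Combining these limits with Proposition~\ref{prop:socle}, we find that
\[
\frac{s(R/I_1^{[q]})}{q^{d-2}}-\frac{s(R/I_2^{[q]})}{q^{d-2}}=9\sqrt5\,nv\,\epsilon_q+\gamma+o(1)
\]
along the powers $q$ for which $\epsilon_q>1/n$. By Lemma~\ref{lem:choice}, this difference has infinitely many limit points. Both sequences on the left are bounded, by Corollary~\ref{cor:limits}. If each had only finitely many limit points, then so would their difference. Hence one of them has infinitely many.
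\end{proof}

\begin{rmk*}
We do not know whether Theorem~\ref{thm:main}(b) holds for $d=3$, nor whether the analogue of Theorem~\ref{thm:three} holds for socles in dimension four or more.
\end{rmk*}

\end{document}
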